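\documentclass[reqno]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amssymb,bm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qx}{\overline{\mathbb{Q}}^{\times}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bxi}{{\bm \xi}}
\newcommand{\balpha}{{\bm \alpha}}
\newcommand{\btheta}{{\bm \theta}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bo}{{\bm 0}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Equidistribution via Hadamard's inequality]{Effective equidistribution of Galois orbits\\ via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

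\begin{document}

\begin{abstract}
We give a short proof, with smaller constants, of the effective form of Bilu's equidistribution theorem due to Carneiro and Das. The key exponential sum is estimated by applying Hadamard's inequality to a Vandermonde determinant after a M\"obius change of variable. The proof uses neither Siegel's lemma nor potential theory.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary route to a quantitative theorem on algebraic points of small height. Bilu \cite{Bilu} showed that, along a sequence in $(\Qx)^N$ whose height tends to zero and which eventually leaves each proper algebraic subgroup, the Galois orbits become uniformly distributed on the unit polycircle. Carneiro and Das \cite{CD} determined how the rate of convergence depends on the regularity of the test function. The difficult step is one-dimensional: one must show that the mean of $\xi_j/|\xi_j|$, over the conjugates $\xi_j$ of a number of small height and large degree, is small.

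\smallskip

Earlier effective results reach this step in two ways. The first, used by Mignotte \cite{Mi}, Petsche \cite{P}, and Amoroso and Plessis \cite{AP}, constructs an auxiliary polynomial by Siegel's lemma and then argues in the manner of Erd\H{o}s and Tur\'an. The proof in \cite{CD} is of this kind. It takes from Bombieri and Vaaler \cite{BV} a polynomial vanishing to high order, projects its roots to the circle, applies the Fourier argument of Soundararajan \cite{S}, and lets the order of vanishing tend to infinity. The second way, used by Favre and Rivera-Letelier \cite{FR} and by Pritsker \cite{Pr}, smooths the counting measure of the conjugates, bounds its logarithmic energy through the discriminant, and exploits the positivity of the energy. It underlies the multidimensional theorem of D'Andrea, Narv\'aez-Clauss and Sombra \cite{DNS}. According to \cite{CD}, Baker and Masser \cite{BM} also use potential theory and obtain a related exponential sum bound.

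\smallskip

Here the step is done by a finite computation, using Hadamard's inequality once and the inequality of arithmetic and geometric means once. Recall Mahler's bound $|\operatorname{disc} P| \leq d^d M(P)^{2d-2}$ for a polynomial of degree $d$ and Mahler measure $M(P)$ \cite{Ma}. A M\"obius substitution of determinant one does not change the left-hand side. If the roots lean towards one side of the unit circle, however, a suitable substitution makes the right-hand side much smaller. As the discriminant is a non-zero integer, the roots cannot lean very far.

\smallskip

The ingredients have a history. Applying Hadamard's inequality to the Vandermonde matrix is Mahler's argument \cite{Ma}. The use of the discriminant to bound means of conjugates goes back to Schur \cite{Sch}, and the discriminant also drives Bilu's original proof. Comparing it with the Mahler measure after a unimodular substitution is familiar in the theory of binary forms \cite{BS, E}. Perturbing the height and weighing a first-order gain against a second-order loss is the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ}. Our contribution is the observation that a single M\"obius perturbation suffices, which we have not found in the literature. The reduction to dimension one and the splitting into radial and angular parts follow \cite{Bilu, CD, DNS, P}.

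\subsection{Background} We keep the notation of \cite{CD} and regard $\overline{\Q}$ as a subfield of $\CC$. If $\xi \in \Qx$ has minimal polynomial $P(z) = a\prod_{j=1}^d (z - \xi_j)$ over $\Z$, then $\deg(\xi) = d$, and the Weil height $h(\xi)$ is given by
\begin{equation}\label{height}
e^{d\,h(\xi)} = M(P) := |a| \prod_{j=1}^d \max\{1, |\xi_j|\}.
\end{equation}
For $\bxi = (\xi_1, \ldots, \xi_N) \in (\Qx)^N$ and $\bn \in \Z^N$, put $h(\bxi) := h(\xi_1) + \dots + h(\xi_N)$ and $\chi^{\bn}(\bxi) := \xi_1^{n_1} \cdots \xi_N^{n_N}$. The basic rules $h(\alpha\beta) \leq h(\alpha) + h(\beta)$ and $h(\alpha^{-1}) = h(\alpha)$ (see \cite[\S\S 1.5--1.6]{BG}) give
\begin{equation}\label{subadd}
h\big(\chi^{\bn}(\bxi)\big) \leq \|\bn\|_1\, h(\bxi).
\end{equation}
The generalized degree of \cite{DNS} and the corresponding modified height are
\[
\D(\bxi) := \min_{\bn \neq \bo} \|\bn\|_1 \deg\big(\chi^{\bn}(\bxi)\big), \qquad h_{\D}(\bxi) := h(\bxi) + \frac{\log (2\D(\bxi))}{3\D(\bxi)}.
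\]

Let $\T := \R/\Z$. A point $\balpha \in (\CC^{\times})^N$ has coordinates $(\btheta(\balpha), \bs(\balpha)) \in \T^N \times \R^N$ determined by $\alpha_j = e^{s_j + 2\pi i \theta_j}$. For a continuous function $F: \T^N \times \R^N \to \CC$, write $F_{\bo}(\btheta) := F(\btheta, \bo)$. The quantity to be estimated is
\[
\E(F, \bxi) := \left| \frac{1}{|S|} \sum_{\balpha \in S} F\big(\btheta(\balpha), \bs(\balpha)\big) - \int_{\T^N} F_{\bo}(\btheta)\, \dd\btheta \right|,
\]
where $S$ is the orbit of $\bxi$ under $\operatorname{Gal}(\overline{\Q}/\Q)$. We denote by $\widehat{F}(\bn, \bt)$ the Fourier transform on $\T^N \times \R^N$, with kernel $e^{-2\pi i (\bn \cdot \btheta + \bt \cdot \bs)}$, and by $\widehat{F_{\bo}}(\bn)$ the Fourier coefficients of $F_{\bo}$.

\subsection{Effective equidistribution of Galois orbits} As in \cite{CD}, there are two statements, which differ in how the radial regularity of $F$ is measured.

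\subsubsection{Regularity measured by the Fourier transform} Let $\A$ consist of the continuous functions $F \in L^2(\T^N \times \R^N)$ with $\widehat{F} \in L^1(\Z^N \times \R^N)$. For these, Fourier inversion is valid at every point, and it gives $\widehat{F_{\bo}}(\bn) = \int_{\R^N} \widehat{F}(\bn, \bt)\, \dd\bt$.

\begin{theorem}[cf.\ Theorem 2 of \cite{CD}]\label{ThmA}
Let $G, H : (0,\infty) \to (0,\infty)$ be non-decreasing and unbounded, and suppose that $G(x)/x$ and $H(x)/\sqrt{x}$ are non-increasing. Every $\bxi \in (\Qx)^N$ and $F \in \A$ satisfy
\begin{equation}\label{mainA}
\E(F, \bxi) \leq \frac{2\, C_1(F,G)}{G\big((2\pi h(\bxi))^{-1}\big)} + \frac{C_2(F,H)}{H\big((8\, h_{\D}(\bxi))^{-1}\big)},
\end{equation}
where
\[
C_1(F,G) := \sum_{\bn \in \Z^N} \int_{\R^N} \big|\widehat{F}(\bn, \bt)\big|\, G(\|\bt\|_{\infty})\, \dd\bt, \qquad C_2(F,H) := \sum_{\bn \neq \bo} \big|\widehat{F_{\bo}}(\bn)\big|\, H(\|\bn\|_1).
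\]
\end{theorem}

\noindent{\sc Remark:} When $h(\bxi) = 0$, the first term in \eqref{mainA} is read as zero. The theorem in \cite{CD} has $8\pi$ and $24$ in place of $2\pi$ and $8$, and makes the stronger assumption that $G(x)/\sqrt{x}$ is non-increasing. Since $G$ and $H$ are non-decreasing, it is contained in Theorem \ref{ThmA}.

\subsubsection{Radial regularity measured by a modulus of continuity} In the second statement the constant $24$ of \cite{CD} is again replaced by $8$.

\begin{theorem}[cf.\ Theorem 5 of \cite{CD}]\label{ThmB}
Let $H$ be as in Theorem \ref{ThmA}, and let $\omega: [0,\infty) \to [0,\infty)$ be non-decreasing and concave. Suppose that $F$ is continuous and that $|F(\btheta, \bs) - F(\btheta, \bo)| \leq \omega(|\bs|)$ on $\T^N \times \R^N$. Every $\bxi \in (\Qx)^N$ then satisfies
\[
\E(F, \bxi) \leq \omega\big(2h(\bxi)\big) + \frac{C_2(F,H)}{H\big((8\, h_{\D}(\bxi))^{-1}\big)}.
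\]
\end{theorem}

Taking $G(x) = H(x) = x^{\gamma}$ and $\omega(x) = Lx^{\gamma}$, and using $h \leq h_{\D}$, we obtain bounds of power type.

\begin{corollary}[cf.\ Corollaries 3 and 6 of \cite{CD}]\label{Cor}
Let $0 < \gamma \leq 1/2$. The bound $\E(F, \bxi) \leq C(F)\, h_{\D}(\bxi)^{\gamma}$ holds for all $\bxi \in (\Qx)^N$ in each of the following cases.
\begin{enumerate}
\item[(i)] $F \in \A$, and $C(F) := \sum_{\bn} \int_{\R^N} |\widehat{F}(\bn, \bt)| \big(2 (2\pi)^{\gamma} \|\bt\|_{\infty}^{\gamma} + 8^{\gamma} \|\bn\|_1^{\gamma}\big)\, \dd\bt$.
\smallskip
\item[(ii)] $F$ is continuous, $|F(\btheta, \bs) - F(\btheta, \bo)| \leq L |\bs|^{\gamma}$, and $C(F) := 2^{\gamma} L + 8^{\gamma} \sum_{\bn} |\widehat{F_{\bo}}(\bn)|\, \|\bn\|_1^{\gamma}$.
\end{enumerate}
\end{corollary}

Sections \ref{SecH} and \ref{SecP} contain the complete proofs of both theorems. Section \ref{SecS}, which they do not need, recovers the result of \cite{CD} that the exponent $\gamma$ cannot be raised.

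\subsection{A word on notation} Bold letters stand for vectors with $N$ entries, $\|\cdot\|_p$ is the $\ell^p$ norm, and $|\cdot| = \|\cdot\|_2$. Angle brackets denote the mean over the Galois orbit $S$ of $\bxi$, so that $\langle f(\btheta, \bs) \rangle := |S|^{-1} \sum_{\balpha \in S} f(\btheta(\balpha), \bs(\balpha))$.

\section{Consequences of Hadamard's inequality}\label{SecH}

The first estimate below is classical; see \cite[Lemmas 2.4 and 2.5]{DNS}. The second replaces \cite[Lemmas 8 and 9]{CD}, where the bound obtained is $24\, h(\xi) + 8 \log(2d)/d$.

\begin{lemma}\label{Key}
Let $\xi \in \Qx$ have degree $d$ and conjugates $\xi_j = e^{s_j + 2\pi i \theta_j}$, $1 \leq j \leq d$. Then
\[
\frac{1}{d} \sum_{j=1}^d |s_j| \leq 2h(\xi) \qquad \text{and} \qquad \Bigg| \frac{1}{d} \sum_{j=1}^d e^{2\pi i \theta_j} \Bigg|^2 \leq 8h(\xi) + \frac{2\log(2d)}{d}.
\]
\end{lemma}

\begin{proof}
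Let $P$ and $a$ be as in \eqref{height}, and write $h := h(\xi)$ and $m_j := \max\{1, |\xi_j|\}$. Since $e^{|s_j|} = m_j^2/|\xi_j|$, we have $\prod_j e^{|s_j|} = e^{2dh}/|aP(0)| \leq e^{2dh}$. This is the first estimate.

\smallskip

The second is trivial for $d = 1$, so let $d \geq 2$. Put
\[
b_j := \frac{\operatorname{Re} \xi_j}{m_j^2} = e^{-|s_j|} \cos(2\pi\theta_j), \qquad b := \frac{1}{d} \sum_{j=1}^d b_j,
\]
and, with $p := \cosh(b/2)$ and $q := \sinh(b/2)$, put
\[
x_j := p\,\xi_j - q, \qquad y_j := p - q\,\xi_j.
\]
Expanding the squares shows that both $|x_j|^2$ and $|y_j|^2$ are at most
\[
(p^2 + q^2)\, m_j^2 - 2pq \operatorname{Re} \xi_j = m_j^2\, (\cosh b - b_j \sinh b).
\]
The factors $\cosh b - b_j \sinh b$ are positive, and their arithmetic mean is
\[
\cosh b - b \sinh b = 1 - \int_0^b u \cosh u\, \dd u \leq 1 - \frac{b^2}{2} \leq e^{-b^2/2}.
\]
Their geometric mean is no larger, so by \eqref{height},
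\begin{equation}\label{gain}
a^2 \prod_{j=1}^d \max\big\{|x_j|^2, |y_j|^2\big\} \leq e^{2dh - db^2/2}.
\end{equation}

Next, $x_j y_{\ell} - x_{\ell}\, y_j = (p^2 - q^2)(\xi_j - \xi_{\ell}) = \xi_j - \xi_{\ell}$. Hence the homogeneous Vandermonde matrix $V$ whose $j$-th row is $\big(y_j^{d-1}, x_j y_j^{d-2}, \ldots, x_j^{d-1}\big)$ has determinant $\prod_{\ell < j} (\xi_j - \xi_{\ell})$. Thus $a^{2d-2} (\det V)^2$ is the discriminant of $P$, a non-zero integer. By Hadamard's inequality, $|\det V|$ is at most the product of the Euclidean norms of the rows, and so
\begin{equation}\label{had}
1 \leq a^{2d-2}\, |\det V|^2 \leq d^d \Bigg( a^2 \prod_{j=1}^d \max\big\{|x_j|^2, |y_j|^2\big\} \Bigg)^{d-1}.
\end{equation}
As $d \leq 2^{d-1}$, we have $d^d \leq (2d)^{d-1}$. Therefore \eqref{gain} and \eqref{had} give $1 \leq 2d\, e^{2dh - db^2/2}$, that is,
\begin{equation}\label{bbound}
b^2 \leq 4h + \frac{2\log(2d)}{d}.
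\end{equation}

Finally, since $P$ has real coefficients, $c := \frac{1}{d} \sum_j e^{2\pi i \theta_j}$ equals $\frac{1}{d} \sum_j \cos(2\pi\theta_j)$. From $1 - e^{-|s_j|} \leq |s_j|$ and the first estimate we get $|c - b| \leq 2h$. Also $|c + b| \leq 2$, so $c^2 \leq b^2 + 4h$, and \eqref{bbound} completes the proof.
\end{proof}

\noindent{\sc Remark:} If all the conjugates lie in the closed unit disk, then $b$ is their arithmetic mean, the quantity studied by Schur \cite{Sch}. In that case \eqref{bbound} should be compared with Pritsker's bound $|b| \leq 8\sqrt{(\log d)/d}$ for $d \geq \max\{|a|, 55\}$, proved by the energy method \cite[Corollary 3.2]{Pr}.

\smallskip

The characters $\chi^{\bn}$ carry Lemma \ref{Key} to any dimension.

\begin{lemma}\label{Multi}
For $\bxi \in (\Qx)^N$ and $\bn \in \Z^N \setminus \{\bo\}$ we have
\[
\big\langle \|\bs\|_1 \big\rangle \leq 2h(\bxi) \qquad \text{and} \qquad \big| \big\langle e^{2\pi i \bn \cdot \btheta} \big\rangle \big|^2 \leq 8\, \|\bn\|_1\, h_{\D}(\bxi).
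\]
\end{lemma}

\begin{proof}
The map $\chi^{\bn}$ commutes with the Galois action, which is transitive on $S$. It therefore sends $S$ onto the set of conjugates of $\chi^{\bn}(\bxi)$ with fibres of equal size, so a mean over these conjugates is also a mean over $S$. Letting $\bn$ run through the coordinate vectors and adding up the first estimate of Lemma \ref{Key} proves the first claim.

For the second, put $k := \|\bn\|_1$, $d := \deg(\chi^{\bn}(\bxi))$ and $\varphi(x) := \log(2x)/x$. The function $\varphi$ is non-increasing on the positive integers, because $\varphi(1) = \varphi(2)$ and $\varphi' < 0$ on $[2, \infty)$. Since $\D(\bxi) \leq kd$, we get $\varphi(d) \leq k\, \varphi(kd) \leq k\, \varphi(\D(\bxi))$. Lemma \ref{Key} for $\chi^{\bn}(\bxi)$, together with \eqref{subadd}, now yields
\[
\big| \big\langle e^{2\pi i \bn \cdot \btheta} \big\rangle \big|^2 \leq 8k\, h(\bxi) + 2k\, \varphi(\D(\bxi)) \leq 8k\, h_{\D}(\bxi). \qedhere
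\]
\end{proof}

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}\label{SecP}

\subsection{Setup} In both theorems $\E(F, \bxi) \leq |I_1| + |I_2|$, where
\[
I_1 := \big\langle F(\btheta, \bs) - F(\btheta, \bo) \big\rangle, \qquad I_2 := \big\langle F_{\bo}(\btheta) \big\rangle - \widehat{F_{\bo}}(\bo).
\]
The hypotheses on the weights give, for all $x, y > 0$,
\begin{equation}\label{weights}
\min\Big\{1, \frac{x}{y}\Big\} \leq \frac{G(x)}{G(y)}, \qquad \min\Big\{1, \sqrt{\frac{x}{y}}\Big\} \leq \frac{H(x)}{H(y)}.
\end{equation}
Indeed, for $x \geq y$ use the monotonicity of $G$ and $H$, and for $x \leq y$ use that of $G(x)/x$ and $H(x)/\sqrt{x}$.

\subsection{Estimate for $I_1$} In Theorem \ref{ThmB}, the concavity and monotonicity of $\omega$, the bound $|\bs| \leq \|\bs\|_1$ and Lemma \ref{Multi} give
\begin{equation}\label{I1B}
|I_1| \leq \big\langle \omega(|\bs|) \big\rangle \leq \omega\big(\langle |\bs| \rangle\big) \leq \omega\big(2h(\bxi)\big).
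\end{equation}
In Theorem \ref{ThmA}, we use Fourier inversion, the bound $|e^{2\pi i \bt \cdot \bs} - 1| \leq \min\{2, 2\pi \|\bt\|_{\infty} \|\bs\|_1\}$ and Lemma \ref{Multi} to get
\begin{equation}\label{I1A}
\begin{split}
|I_1| &\leq \sum_{\bn \in \Z^N} \int_{\R^N} \big|\widehat{F}(\bn, \bt)\big|\, \big\langle |e^{2\pi i \bt \cdot \bs} - 1| \big\rangle\, \dd\bt \\
&\leq 2 \sum_{\bn \in \Z^N} \int_{\R^N} \big|\widehat{F}(\bn, \bt)\big| \min\big\{1, 2\pi h(\bxi) \|\bt\|_{\infty}\big\}\, \dd\bt.
\end{split}
\end{equation}
This vanishes if $h(\bxi) = 0$. Otherwise, by \eqref{weights}, it is at most $2\, C_1(F,G)/G\big((2\pi h(\bxi))^{-1}\big)$.

\subsection{Estimate for $I_2$} There is nothing to prove unless $C_2(F,H) < \infty$. In that case, since $H(\|\bn\|_1) \geq H(1) > 0$ for $\bn \neq \bo$, the Fourier series of the continuous function $F_{\bo}$ converges absolutely and represents it everywhere. By Lemma \ref{Multi},
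\begin{equation}\label{I2}
|I_2| = \Bigg| \sum_{\bn \neq \bo} \widehat{F_{\bo}}(\bn)\, \big\langle e^{2\pi i \bn \cdot \btheta} \big\rangle \Bigg| \leq \sum_{\bn \neq \bo} \big|\widehat{F_{\bo}}(\bn)\big| \min\Big\{1, \sqrt{8\, h_{\D}(\bxi) \|\bn\|_1}\Big\}.
\end{equation}
By \eqref{weights}, this is at most $C_2(F,H)/H\big((8\, h_{\D}(\bxi))^{-1}\big)$. Both theorems follow. \qed

\medskip

\noindent{\sc Remark:} The tail estimates of \cite{CD} come from the same inequalities. For $y > 0$, let $\nu_{\widehat{F}}(y)$ be the mass of $|\widehat{F}|$ on $\{\|\bn\|_1 + \|\bt\|_1 > y\}$, and let $\nu_{\widehat{F_{\bo}}}(y)$ be the mass of $|\widehat{F_{\bo}}|$ on $\{\|\bn\|_1 > y\}$. Note that \eqref{I2} needs only $\widehat{F_{\bo}} \in L^1(\Z^N)$. Cutting \eqref{I1A} at $\|\bt\|_{\infty} = y$ and \eqref{I2} at $\|\bn\|_1 = y$, and using $\min\{1,u\} \leq \sqrt{u}$, we find
\[
|I_1| \leq \sqrt{8\pi h(\bxi)\, y}\; \big\|\widehat{F}\big\|_{L^1} + 2\nu_{\widehat{F}}(y), \qquad |I_2| \leq \sqrt{8\, h_{\D}(\bxi)\, y}\; \big\|\widehat{F_{\bo}}\big\|_{L^1} + \nu_{\widehat{F_{\bo}}}(y).
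\]
For $F \in \A$ we have $\|\widehat{F_{\bo}}\|_{L^1} \leq \|\widehat{F}\|_{L^1}$ and $\nu_{\widehat{F_{\bo}}} \leq \nu_{\widehat{F}}$. These bounds and \eqref{I1B} imply \cite[Theorems 4 and 7]{CD} on taking $y = W(h_{\D}(\bxi)^{-1})$, with the function $W$ used there.

\section{Sharpness of Corollary \ref{Cor}}\label{SecS}

As in \cite[\S 5]{CD}, we test functions of $\bs$ alone on radicals of primes. Given $d \geq 1$, Bertrand's postulate provides primes $d < p_1 < \dots < p_N \leq 2^N d$. Let $\bxi := (p_1^{1/d}, \ldots, p_N^{1/d})$. Every point of its orbit has $\bs = d^{-1}(\log p_1, \ldots, \log p_N)$, and $\|\bs\|_1 = h(\bxi)$.

If $\bn \neq \bo$ and $\chi^{\bn}(\bxi)$ has degree $r$, then its norm is a rational number of absolute value $\prod_j p_j^{n_j r/d}$. Hence $d$ divides each $n_j r$, which shows that $\D(\bxi) \geq d$. It follows that $h_{\D}(\bxi) \leq h(\bxi) + \log(2d)/(3d) \leq 2h(\bxi)$. Thus $h_{\D}(\bxi) \to 0$ as $d \to \infty$, and on the orbit
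\begin{equation}\label{far}
2\sqrt{N}\, |\bs| \geq h_{\D}(\bxi).
\end{equation}

\subsection{Sharpness in case (i)} Let $\eta(x) > 0$ be defined for small $x > 0$ and tend to $0$ with $x$. From the points above select a sequence $\{\bxi_k\}$ for which the numbers $\varepsilon_k := h_{\D}(\bxi_k) < 1$ tend to zero and $\sum_k \eta(\varepsilon_k) < \infty$. With $g(\bs) := e^{-4N|\bs|^2}$, set
\[
F(\btheta, \bs) := 2 \sum_k \eta(\varepsilon_k)\, \varepsilon_k^{\gamma}\, g(\bs/\varepsilon_k).
\]
The series converges uniformly, in $L^1$ and in $L^2$. We have $\widehat{F}(\bn, \bt) = 0$ for $\bn \neq \bo$, and by scaling
\[
\int_{\R^N} \big|\widehat{F}(\bo, \bt)\big| \big(1 + \|\bt\|_{\infty}^{\gamma}\big)\, \dd\bt \leq 2 \sum_k \eta(\varepsilon_k) \int_{\R^N} |\widehat{g}(\bt)| \big(1 + \|\bt\|_{\infty}^{\gamma}\big)\, \dd\bt < \infty.
\]
So $F \in \A$ and $C(F) < \infty$. Each term of the series is largest at $\bs = \bo$. Keeping only the contribution of the $k$-th term and using \eqref{far}, we obtain
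\[
\E(F, \bxi_k) \geq 2(1 - e^{-1})\, \eta(\varepsilon_k)\, \varepsilon_k^{\gamma} \geq \eta\big(h_{\D}(\bxi_k)\big)\, h_{\D}(\bxi_k)^{\gamma}.
\]
The choice $\eta(x) = |\log x|^{-1} (\log|\log x|)^{-2}$ gives the lower bound of \cite[Corollary 3]{CD}.

\subsection{Sharpness in case (ii)} Here we use the function from \cite{CD}, normalized as $F(\btheta, \bs) := (2\sqrt{N}\, |\bs|)^{\gamma}$. It has $F_{\bo} = 0$ and $C(F) < \infty$, and \eqref{far} gives $\E(F, \bxi) \geq h_{\D}(\bxi)^{\gamma}$ for all the points above. This is the lower bound of \cite[Corollary 6]{CD}.

\end{document}
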